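# The Complexity of Equilibrium Models for Metric Temporal Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine the complexity of DatalogMTL with negation under stable (or equilibrium) models, on both the integer and the rational timeline. We work with the *denotation* of a program, the set of its Here-and-There models, and study the part of this set that lies below a given total interpretation. Over the integers, the fact that this part is a singleton has a certificate whose finite segments can be summarised in polynomial space. It follows that the existence of a stable model is PSPACE-complete in data complexity, which closes the gap between PSPACE and EXPSPACE left by Wałęga, Tena Cucala, Cuenca Grau and Kostylev, and EXPSPACE-complete in combined complexity. Over the rationals, where the problem was known to be undecidable, we prove that it is $\Sigma^1_2$-complete. Hardness holds for a single propositional program without punctual intervals, so the restriction that makes classical metric temporal logic decidable has no effect here.

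## 1 Introduction

Reasoning about time has long been one of the main uses of the stable model semantics (Gelfond and Lifschitz 1988). The description of stable models by Equilibrium Logic, as minimal models in the logic of Here-and-There (Pearce 2006), made it possible to add temporal operators to programs in a principled way. One outcome is Temporal Equilibrium Logic (Aguado et al. 2023), whose satisfiability problem is EXPSPACE-complete (Cabalar and Demri 2011; Bozzelli and Pearce 2015). Another comes from databases. The language *DatalogMTL* (Brandt et al. 2018) extends Datalog with metric temporal operators, and Wałęga et al. (2021, 2024) gave it default negation by means of Here-and-There models.

The complexity of this last formalism has been only partly understood. Over the integers, Wałęga et al. showed that the existence of a stable model is PSPACE-hard and in EXPSPACE in data complexity. They obtained PSPACE-completeness for programs that propagate information only towards the future, and left the general case open. Over the rationals, they proved undecidability by a reduction that uses punctual intervals. This leaves open the degree of the problem. It also leaves open whether forbidding such intervals restores decidability, as it does in classical metric temporal logic (Alur et al. 1996).

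In this paper we answer these questions. We state the semantics in the denotational notation for Equilibrium Logic due to Aguado et al. (2015). There, a formula is replaced by its set of partial models, and properties of the logic are read off the structure of that set. In particular, a total interpretation is in equilibrium when the part of the denotation below it is a singleton. We call this part the *fibre* of the interpretation. The cost of reasoning depends on how hard it is to certify that a fibre has only one element, and the two timelines turn out to be opposite extremes.

Over the integers, we replace the fibre by a graph of justifications, whose behaviour on any finite stretch of time is described by polynomially many bits. This gives PSPACE-completeness in data complexity and EXPSPACE-completeness in combined complexity, exactly as for programs without negation. Over the rationals, we exhibit five rules whose fibre is a singleton just when one predicate is well-ordered and another holds exactly one time unit after each of its points. The rules use no punctual interval. From them we obtain $\Sigma^1_2$-completeness for a fixed propositional program.

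Several ingredients are borrowed. Our graphs adapt the well-supported models of Fages (1994). Their summaries come from the theory of two-way automata (Shepherdson 1959; Vardi 1998), and we combine them with the Ramsey argument of Büchi (1962). The closest earlier use of such techniques is by Eiter and Šimkus (2009), who treated programs with recursion in both directions along function terms, including a polynomial-space bound for normal programs with one function symbol. Their rule bodies inspect finitely many atoms, whereas a metric atom may depend on infinitely many. Storing one machine configuration per time unit is a standard device (Alur and Henzinger 1993). It is also known that two intervals with a common endpoint can simulate a punctual one when freeze quantifiers are available (Krishna et al. 2021). In our construction, minimality takes the place of those quantifiers.

The paper is structured as follows. Section 2 recalls the language and its equilibrium models, and Section 3 restates the semantics in terms of denotations. Section 4 deals with the integer timeline and Section 5 with the rational one. Section 6 contains our conclusions.

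## 2 DatalogMTL with negation and equilibrium models

We follow Wałęga et al. (2024), except that we write a direction $d\in\{+1,-1\}$ as a superscript, so as to treat future and past operators together. The *timeline* $\mathbb T$ is $\mathbb Z$ or $\mathbb Q$. An *interval* is a non-empty convex subset of $\mathbb T$ given by its endpoints, which are infinite or written in binary. It is *punctual* if it has a single element. *Metric atoms* are generated by
$$M ::= \top \mid \bot \mid P(\mathbf s) \mid \Diamond^d_\varrho M \mid \Box^d_\varrho M \mid M\,\mathcal U^d_\varrho\, M ,$$
where $P(\mathbf s)$ is a function-free relational atom and $\varrho$ is an interval without negative numbers. A *rule* has the form
$$M \leftarrow M_1\wedge\dots\wedge M_k\wedge \text{not } M_{k+1}\wedge\dots\wedge\text{not } M_m ,$$
where the head $M$ consists of $\top$, $\bot$ or a relational atom, preceded by zero or more boxes. A *program* $\Pi$ is a finite set of rules. A *dataset* $D$ is a finite set of *facts* $p@\varrho$, with $p$ a ground relational atom and $\varrho$ any interval. A program stands for its ground instances over the constants of $\Pi$ and $D$, and $At$ is the finite set of ground relational atoms involved.

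An *interpretation* is any set $I\subseteq At\times\mathbb T$. The atoms $\top$ and $\bot$ have their usual meaning, and:

- $I,t\models p$ iff $(p,t)\in I$;
- $I,t\models\Diamond^d_\varrho M$ iff $I,t+ds\models M$ for some $s\in\varrho$;
- $I,t\models\Box^d_\varrho M$ iff $I,t+ds\models M$ for all $s\in\varrho$;
- $I,t\models M\,\mathcal U^d_\varrho M'$ iff, for some $s\in\varrho$, we have $I,t+ds\models M'$ and $I,t+ds'\models M$ for all $s'\in\mathbb T$ with $0<s'<s$.

A *partial interpretation* is a pair $(H,T)$ of interpretations with $H\subseteq T$. It is *total* when $H=T$, and we then identify it with $T$.

**Definition 1 (Equilibrium model).** A pair $(H,T)$ is a *model* of $\Pi$ and $D$ if the following two conditions hold.

1. For every fact $p@\varrho$ in $D$ and every $t\in\varrho$, we have $(p,t)\in H$.
2. For every ground rule, every $t$ and both $W\in\{H,T\}$: if $W,t\models M_i$ for all $i\le k$ and $T,t\not\models M_j$ for all $j>k$, then $W,t\models M$.

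We say that $T$ is an *equilibrium* (or *stable*) *model* if $(T,T)$ is a model and no $(H,T)$ with $H\subsetneq T$ is a model. □

We study the problem of deciding whether an equilibrium model exists. In *data complexity* the program is fixed, and in *combined complexity* it is part of the input.

**Example 1.** Take $\mathbb T=\mathbb Z$, the empty dataset and the rules
$$p\leftarrow\Diamond^{+1}_{[1,1]}\,p,\qquad p\leftarrow\Box^{+1}_{[0,\infty)}\,q,\qquad q\leftarrow\text{not } r,\qquad r\leftarrow\text{not } q .$$
An equilibrium model chooses one of $q,r$ at each instant. If $q$ holds from some instant onwards, then $p$ holds everywhere. Otherwise $p$ holds nowhere. Making $p$ and $r$ true everywhere also gives a total model, in which each $p$ is justified by the next one. This model is not in equilibrium, since all the $p$'s can be removed from $H$. □

## 3 Denotations of metric programs

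In this section we transfer the set operations of Aguado et al. (2015) to our setting. Let $\mathcal I$ be the set of partial interpretations and $\mathcal I_c$ the set of total ones. We put $(H,T)\le(H',T')$ when $T=T'$ and $H\subseteq H'$. For $S\subseteq\mathcal I$, we write $\overline S$ for its complement, $S_c$ for $S\cap\mathcal I_c$, and $S{\downarrow}$ and $S{\uparrow}$ for its downward and upward closures. Thus $(H,T)\in S_c{\downarrow}$ iff $(T,T)\in S$.

**Definition 2 (Denotation).** For a ground metric atom $M$ and an instant $t$, let
$$[\![M]\!]_t=\{(H,T): H,t\models M\},\qquad [\![\text{not } M]\!]_t=\big(\overline{[\![M]\!]_t}\big)_c{\downarrow}.$$
The denotation $[\![B]\!]_t$ of a body is the intersection of those of its literals. For rules and facts, let
$$[\![M\leftarrow B]\!]=\bigcap_{t}\big(S_t\cap (S_t)_c{\downarrow}\big)\ \text{ with } S_t=\overline{[\![B]\!]_t}\cup[\![M]\!]_t,\qquad [\![p@\varrho]\!]=\bigcap_{t\in\varrho}[\![p]\!]_t .$$
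The denotation of a set of ground rules and facts is the intersection of the denotations of its members. □

Comparing with Definition 1, we see that $[\![\Pi,D]\!]$ is the set of models. So, as in the propositional case, the equilibrium models form the set
$$[\![\Pi,D]\!]_c\setminus\big([\![\Pi,D]\!]\setminus\mathcal I_c\big){\uparrow}.\tag{1}$$
The *fibre* of $T$ is $\{H:(H,T)\in[\![\Pi,D]\!]\}$, which describes $[\![\Pi,D]\!]\cap\{T\}{\downarrow}$. Since metric atoms contain no negation, the following is immediate from the definitions.

**Proposition 1.** For every body $B$ and instant $t$, the set $[\![B]\!]_t$ is upward closed. An interpretation $T$ is an equilibrium model iff its fibre is $\{T\}$. □

We will build programs in stages, using a version of the splitting theorem of Lifschitz and Turner (1994). A *layer* over $\Pi$ and $D$ is a finite set $\Lambda$ of ground rules and facts in which every head is $\bot$ or a relational atom. The relational atoms that are heads or facts of $\Lambda$ are called *new*, and must not occur in $\Pi$ or $D$. We write $I^\circ$ for the restriction of $I$ to the atoms that are not new.

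**Lemma 1.** $T$ is an equilibrium model of $\Pi$, $D$ and $\Lambda$ together iff

(a) $T^\circ$ is an equilibrium model of $\Pi$ and $D$, and

(b) $T$ is the unique $H$ such that $H^\circ=T^\circ$ and $(H,T)\in[\![\Lambda]\!]$.

*Proof.* Membership of $(H,T)$ in $[\![\Pi,D]\!]$ depends only on $(H^\circ,T^\circ)$. If (a) and (b) hold, then $T$ lies in its own fibre. Any $H$ in that fibre satisfies $H^\circ=T^\circ$ by (a), and so $H=T$ by (b).

Conversely, let $T$ be in equilibrium. Any $H$ as in (b) lies in the fibre of $T$, so (b) holds. For (a), take a model $(H_0,T^\circ)$ of $\Pi$ and $D$, and put $H=H_0\cup(T\setminus T^\circ)$. A body of $\Lambda$ that holds in $(H,T)$ also holds in $(T,T)$, by Proposition 1. Its head is then a new atom that is true in $T$, and hence in $H$. The facts of $\Lambda$ hold in $H$ as well. So $H$ is in the fibre of $T$, and $H_0=T^\circ$. □

When (b) holds, we say that $T$ *extends* $T^\circ$ through $\Lambda$.

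## 4 The integer timeline

Throughout this section $\mathbb T=\mathbb Z$, and finite endpoints of intervals are taken to be closed. Let $g$ be the size of the ground program plus that of $D$. Let $K\ge1$ bound the finite endpoints that occur in the *program*.

Evaluating (1) directly with automata means complementing an automaton that is already exponentially large. We will avoid this step by certifying that a fibre is a singleton.

### 4.1 Unfolding the metric operators

We begin by reducing all operators to steps of length one. *Expressions* are generated by
$$e::=\top\mid\bot\mid p\mid\tau\mid e\wedge e\mid e\vee e\mid \mathbf X^d e\mid e\,\mathbf U^d e\mid\mathbf G^d e .$$
Here $\tau$ is one of the *tests* $[p\in T]$, $[p\notin T]$, $[p\in D]$, $[p\notin D]$. At time $t$, the first two ask whether $(p,t)\in T$, and the last two ask whether $D$ asserts $p$ at $t$. An atom $p$ is evaluated in $H$, as before. The connectives $\wedge$ and $\vee$ denote intersection and union, and
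$$[\![\mathbf X^de]\!]_t=[\![e]\!]_{t+d},\qquad [\![\mathbf G^de]\!]_t=\bigcap_{i\ge0}[\![e]\!]_{t+di},$$
$$[\![e\,\mathbf U^de']\!]_t=\bigcup_{i\ge0}\Big([\![e']\!]_{t+di}\cap\bigcap_{0\le j<i}[\![e]\!]_{t+dj}\Big).$$
All these sets are upward closed.

For each $e$ we define an expression ${\sim}e$. The operation $\sim$ exchanges $\top$ with $\bot$, $\wedge$ with $\vee$, and each test with its opposite. It commutes with $\mathbf X^d$, and
$${\sim}p=[p\notin T],\qquad {\sim}\mathbf G^de=\top\,\mathbf U^d\,{\sim}e,$$
$${\sim}(e\,\mathbf U^de')=\mathbf G^d{\sim}e'\ \vee\ \big({\sim}e'\ \mathbf U^d\,({\sim}e\wedge{\sim}e')\big).$$
By induction, $[\![{\sim}e]\!]_t=\big(\overline{[\![e]\!]_t}\big)_c{\downarrow}$, which is the denotation of negation. Note that atoms occur in ${\sim}e$ only inside tests.

**Lemma 2.** In time polynomial in $g$ and $K$ we can construct expressions $\beta_p$, for $p\in At\cup\{\bot\}$, with the following properties.

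(i) $(H,T)\in[\![\Pi,D]\!]$ iff, for both $W\in\{H,T\}$ and all $p$ and $t$, $(W,T)\in[\![\beta_p]\!]_t$ implies $(p,t)\in W$. Here $(\bot,t)$ never belongs to $W$.

(ii) The set $N$ of subexpressions of all the $p$, $\beta_p$ and ${\sim}\beta_p$ has size $n=O(gK^2)$.

*Proof.* We translate each metric atom $M$ into an expression $M^*$ with the same denotation. The atoms $\top,\bot,p$ are unchanged, and $\Diamond^d_\varrho M$ is read as $\top\,\mathcal U^d_\varrho M$. Writing $\mathbf X_i$ for $i$ applications of $\mathbf X^d$, we put
$$(\Box^d_{[a,b]}M)^*=\bigwedge_{a\le i\le b}\mathbf X_iM^*,\qquad (\Box^d_{[a,\infty)}M)^*=\mathbf X_a\mathbf G^dM^*,$$
$$(M\,\mathcal U^d_{[a,b]}L)^*=\bigvee_{a\le i\le b}\Big(\mathbf X_iL^*\wedge\bigwedge_{0<j<i}\mathbf X_jM^*\Big),$$
$$(M\,\mathcal U^d_{[a,\infty)}L)^*=(M\,\mathcal U^d_{[a,a]}L)^*\vee\Big(\mathbf X_{a+1}(M^*\,\mathbf U^dL^*)\wedge\bigwedge_{0<j\le a}\mathbf X_jM^*\Big).$$
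A literal $\text{not } M$ becomes ${\sim}M^*$, so every body becomes an expression $B$.

Requiring at all instants that $B$ implies $\Box^d_\varrho M$ is the same as requiring at all instants that $\Diamond^{-d}_\varrho B$ implies $M$. We use this to remove the boxes from heads, expanding the new diamonds by the equations above, and we discard rules with head $\top$. Let $\beta_p$ be the disjunction of the resulting bodies with head $p$, together with $[p\in D]$ if $p\ne\bot$. This gives (i).

We store equal subexpressions only once. Each metric operator then contributes $O(K^2)$ subexpressions. An application of $\sim$ multiplies their number by at most a constant, and such applications are nested at most twice. This gives (ii). □

For a fixed $T$, consider the monotone operator
$$\Phi_T(H)=\{(p,t): p\in At,\ (H,T)\in[\![\beta_p]\!]_t\}\qquad(H\subseteq T).$$
Lemma 2 has two consequences. First, $(T,T)$ is a model iff it belongs to $[\![{\sim}\beta_p]\!]_t$ whenever $(p,t)\notin T$, including the case $p=\bot$. Second, when this happens, the fibre of $T$ consists of the sets $H\subseteq T$ with $\Phi_T(H)\subseteq H$.

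### 4.2 Supports

**Definition 3 (Support).** A *support* for $T$ is a directed graph whose vertices, called *claims*, belong to $N\times\mathbb Z$. For every $t$ and every $p\in At\cup\{\bot\}$, the pair $(p,t)$ must be a claim if $(p,t)\in T$, and $({\sim}\beta_p,t)$ must be a claim otherwise. No claim is $\bot$ or a test that fails at its instant. The successors of a claim at time $t$ are claims, chosen as follows.

| Expression | Successors |
|---|---|
| $\top$ or a test | none |
| $p\in At$ | $(\beta_p,t)$ |
| $e\wedge e'$ | $(e,t)$ and $(e',t)$ |
| $e\vee e'$ | one of $(e,t)$, $(e',t)$ |
| $\mathbf X^de$ | $(e,t+d)$ |
| $e\,\mathbf U^de'$ | either $(e',t)$, or both $(e,t)$ and $(e\,\mathbf U^de',t+d)$ |
| $\mathbf G^de$ | $(e,t)$ and $(\mathbf G^de,t+d)$ |

The edges from $(\mathbf G^de,t)$ to $(\mathbf G^de,t+d)$ are *free*, and all other edges are *strict*. Paths may repeat vertices. A path is *bad* if it has infinitely many strict edges, and a support is *sound* if it has no bad path. □

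In Example 1, justifying each $p$ by the next one produces a bad path. Justifying $p$ by the second rule also produces an infinite path, through the claims $\mathbf G^{+1}q$, but its edges are eventually free.

**Theorem 1.** $T$ is an equilibrium model of $\Pi$ and $D$ iff it has a sound support.

*Proof.* Suppose first that $T$ has a sound support. Fix $H\subseteq T$, and call a claim $(e,t)$ *false* if $(H,T)\notin[\![e]\!]_t$.

From any false claim that is not an atom, we can reach another false claim by a finite path ending in a strict edge. Indeed, claims without successors are never false. A claim formed by $\wedge,\vee,\mathbf X^d$ or $\mathbf U^d$ is true when all its successors are. If $(\mathbf G^de,t)$ is false, then some $(e,t+di)$ is false, and we reach it by $i$ free edges and one strict edge.

No atom is reachable from a claim $({\sim}\beta_p,t)$. If such a claim were false, repeating the previous step would produce a bad path. So none is false, and $(T,T)$ is a model. Now let $H$ be in the fibre of $T$. As $\Phi_T(H)\subseteq H$, a false claim $(p,t)$ has the false successor $(\beta_p,t)$. Hence any false claim would start a bad path, and there is none. All elements of $T$ are claims, so $H=T$.

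For the converse, let $T$ be in equilibrium. For ordinals $\alpha$, put $H_\alpha=\bigcup_{\gamma<\alpha}\Phi_T(H_\gamma)$. This is an increasing sequence of subsets of $T$. It stabilises at a member of the fibre, which must be $T$.

Take as claims all $(e,t)$ with $(T,T)\in[\![e]\!]_t$. Since $(T,T)$ is a model, these include the required ones. Give each claim a rank $(\alpha,h,i)$, ordered lexicographically, where:

- $\alpha$ is least such that $(H_\alpha,T)\in[\![e]\!]_t$;
- $h$ is the height of the expression $e$;
- $i$ is the least index witnessing $e$ at $t$ in $(H_\alpha,T)$ if $e$ is formed by $\mathbf U^d$, and $i=0$ otherwise.

The successor of an atom has a smaller $\alpha$, by the definition of $H_\alpha$. For a disjunction, we choose a disjunct that holds in $(H_\alpha,T)$. For $\mathbf U^d$, we choose the first alternative if $i=0$ and the second one otherwise.

With these choices, every successor of a non-atomic claim holds in $(H_\alpha,T)$, so the first component never increases. If it stays the same, then $h$ decreases, except on edges that keep the expression. On such an edge for $\mathbf U^d$, the index $i$ decreases. On such an edge for $\mathbf G^d$, which is free, the rank is unchanged. Thus ranks never increase, and they decrease along strict edges. There is therefore no bad path. □

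### 4.3 Profiles of finite segments

A support can be read as a word indexed by $\mathbb Z$. A *column* records, for one instant, the atoms asserted by the data, the atoms of $T$, the claims and their chosen successors. It must satisfy all the conditions of Definition 3 that concern that instant alone. Two consecutive columns are *compatible* if every successor that one of them places in the other is a claim there. Supports, together with their interpretations $T$, are exactly the $\mathbb Z$-indexed sequences of compatible columns that carry the data of $D$.

For a non-empty finite word $w$ of columns, let $G(w)$ be the graph on $N\times\{1,\dots,|w|\}$ formed by the edges that stay inside $w$. Its *border* consists of the vertices at the first and last positions. A *strict cycle* is a closed path containing a strict edge.

**Definition 4 (Profile).** The *profile* of $w$ consists of:

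1. its first and last columns;
2. a bit saying whether $w$ is *defective*, that is, whether it has two incompatible consecutive columns or $G(w)$ has a strict cycle;
3. for each ordered pair in $N\times\{\text{first},\text{last}\}$, whether $G(w)$ has a possibly empty path between the corresponding border vertices, and whether it has one containing a strict edge. □

A profile takes $O(n^2)$ bits. Like denotations, profiles are compositional.

**Lemma 3.** The profile of $uw$ can be computed in polynomial time from the profiles of $u$ and $w$. These profiles also determine, in polynomial time, which border vertices of $u$ or $w$ are joined in $G(uw)$ by a path containing a strict edge.

*Proof.* Form a graph on four copies of $N$, one for each end of $u$ and $w$. Its edges are the paths recorded in the two profiles, marked as strict where appropriate, and the edges that cross between $u$ and $w$. The latter are given by the last column of $u$ and the first column of $w$.

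A path of $G(uw)$ between these border vertices splits, at its crossing edges, into paths of the recorded kind. Conversely, every path of the small graph expands into a path of $G(uw)$. The same holds for cycles that use a crossing edge. Cycles inside one part are covered by its defect bit, and compatibility at the junction is read off the stored columns. So everything reduces to reachability in the small graph. □

Profiles thus form a finite semigroup. Let $f$ be an idempotent profile, and let $u,u'$ be words with profile $f$. We say that $f$ *leaks to the right* if, for some $e\in N$, the graph $G(uu')$ has a path containing a strict edge from $e$ at the first position of $u$ to $e$ at the first position of $u'$. *Leaking to the left* is the mirror notion. By Lemma 3, both properties, and the expressions $e$ that witness them, depend only on $f$ and can be checked in polynomial time.

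**Lemma 4.** Consider a word $\cdots u_2\,u_1\,w\,v_1\,v_2\cdots$ in which all $u_i$ have the same idempotent profile $\ell$, the word $w$ has profile $m$, and all $v_i$ have the same idempotent profile $r$. Its consecutive columns are compatible and its graph has no bad path iff

(i) $\ell mr$ is not defective,

(ii) $r$ does not leak to the right, and

(iii) $\ell$ does not leak to the left.

*Proof.* Every finite part of the word lies within some $u_k\cdots u_1wv_1\cdots v_k$ with $k\geq 1$, whose profile is $\ell mr$. So (i) says exactly that all consecutive columns are compatible and that there is no strict cycle. A strict cycle yields a bad path.

If $r$ leaks to the right with witness $e$, then for each $i$ a path with a strict edge leads from $e$ at the start of $v_i$ to $e$ at the start of $v_{i+1}$. Concatenating these paths gives a bad path. The case of $\ell$ is symmetric, so the three conditions are necessary.

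Now assume (i), and let $\pi$ be a bad path. It visits each vertex finitely often, since otherwise it would contain a strict cycle. There are finitely many vertices per instant, and edges move by at most one instant. Hence the time along $\pi$ tends to $+\infty$ or to $-\infty$. By symmetry, suppose it tends to $+\infty$.

Let $s_i$ be the first instant of $v_i$. For all large $i$, let $k_i$ be the first index from which $\pi$ stays at times $\ge s_i$. The vertex $\pi(k_i)$ is at time exactly $s_i$, and the $k_i$ are strictly increasing. Some $e\in N$ is the expression of $\pi(k_i)$ for infinitely many $i$. Among these, choose $i<j$ such that $\pi$ has a strict edge between the indices $k_i$ and $k_j$.

This finite piece of $\pi$ lies within $v_i\cdots v_h$ for some $h\ge j$. The words $v_i\cdots v_{j-1}$ and $v_j\cdots v_h$ both have profile $r$, by idempotency. So $r$ leaks to the right, and (ii) fails. □

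### 4.4 Complexity of reasoning

For the lower bounds we use the following known result. Over $\mathbb Z$, deciding whether a negation-free program and a dataset have a model is PSPACE-hard in data complexity and EXPSPACE-hard in combined complexity (Wałęga et al. 2020). When a model exists, the least one is an equilibrium model, so these bounds apply to our problem.

**Theorem 2.** Over $\mathbb Z$, the existence of an equilibrium model can be decided in space polynomial in $g$ and $K$. The problem is PSPACE-complete in data complexity and EXPSPACE-complete in combined complexity.

*Proof.* Let $[a,b]$ contain $0$ and all the finite endpoints in $D$. The data form a constant set $D^-$ before $a$, and a constant set $D^+$ after $b$. We claim that an equilibrium model exists iff there are non-empty finite words $u,u_0,w,v_0,v$ of columns such that:

1. $w$ has length $b-a+1$ and carries the data of $D$ on $[a,b]$;
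2. all columns of $u,u_0$ carry $D^-$, and all columns of $v_0,v$ carry $D^+$;
3. the profiles $\ell$ of $u$ and $r$ of $v$ are idempotent and, together with the profile $m$ of $u_0wv_0$, satisfy (i)–(iii) of Lemma 4.

Given such words, place $\cdots uu\,u_0wv_0\,vv\cdots$ on the timeline so that $w$ occupies $[a,b]$. This is a sound support by Lemma 4, and Theorem 1 applies.

Conversely, take a sound support. Colour each pair $b<i<j$ with the profile of the columns in $(i,j]$. By Ramsey's theorem, infinitely many instants have all their pairs of the same colour, and this colour is necessarily idempotent. The columns after $b$ therefore factorise as $v_0v_1v_2\cdots$, where $v_1,v_2,\dots$ share one idempotent profile. Likewise, the columns before $a$ factorise as $\cdots u_2u_1u_0$. By Lemma 4, we may take $u=u_1$ and $v=v_1$. This proves the claim.

A nondeterministic algorithm guesses the five words column by column. It stores only their current profiles, updated by Lemma 3, and a binary counter for the position in $w$, from which it computes the required data. At the end it checks condition 3. It uses space polynomial in $n$ and $g$, and Savitch's theorem makes it deterministic.

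For a fixed program, $K$ is constant and $g$ is polynomial in the size of $D$. In general, both are at most exponential in the size of the input. The matching lower bounds were recalled above. □

The same bounds hold for queries. We say that $p@\varrho$ is *entailed* if $p$ holds throughout $\varrho$ in every equilibrium model.

**Corollary 1.** Over $\mathbb Z$, entailment of facts is PSPACE-complete in data complexity and EXPSPACE-complete in combined complexity.

*Proof.* With new atoms $q$ and $z$, add to the ground program the layer
$$q@\varrho,\qquad z\leftarrow q\wedge\text{not } p,\qquad \bot\leftarrow\text{not }\Diamond^{+1}_{[0,\infty)}z\wedge\text{not }\Diamond^{-1}_{[0,\infty)}z .$$
By Lemma 1, the result has an equilibrium model iff $p@\varrho$ is not entailed, and Theorem 2 decides this. For hardness, a fact about an otherwise unused atom is entailed iff there is no equilibrium model. Both classes are closed under complement. □

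## 5 The rational timeline

From now on $\mathbb T=\mathbb Q$ and all programs are propositional. When the interpretation is clear, we identify an atom with the set of instants at which it holds. We will only use the intervals $(0,\infty)$, $[0,1]$ and $[1,\infty)$ in rules.

### 5.1 Punctuality from minimality

Let $P$ and $Q$ be atoms, and let $A,B,C$ be new atoms. For $\varepsilon\in\{+1,-1\}$, the layer $\Gamma_\varepsilon(P,Q)$ contains the three rules
$$C\leftarrow\text{not } P,\qquad A\leftarrow\Box^{-1}_{(0,\infty)}C,\qquad \bot\leftarrow\text{not } C,$$
together with the following two:
$$B\leftarrow Q\wedge\Diamond^{-1}_{[0,1]}A,\qquad C\leftarrow\Diamond^{+1}_{[1,\infty)}B\qquad\text{if }\varepsilon=+1,$$
$$B\leftarrow Q\wedge\Diamond^{+1}_{[1,\infty)}A,\qquad C\leftarrow\Diamond^{-1}_{[0,1]}B\qquad\text{if }\varepsilon=-1 .$$
In a total model, $C$ and $A$ hold everywhere, whatever $P$ and $Q$ may be. All the information is therefore in the fibre.

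**Lemma 5.** An interpretation of the old atoms has an extension through $\Gamma_\varepsilon(P,Q)$ iff $P$ is well-ordered by $<$ and $P+\varepsilon\subseteq Q$.

*Proof.* For either value of $\varepsilon$, the last two rules have the following properties.

- (†) The rule for $B$ can fire at $y$ only if $y\in Q$ and $y\le s+\varepsilon$ for some $s\in A$. It does fire if $y\in Q$ and $y-\varepsilon\in A$.
- (‡) The last rule for $C$ can fire at $t$ only if $y\ge t+\varepsilon$ for some $y\in B$. It does fire if $t+\varepsilon\in B$.

Suppose that $P$ is well-ordered and $P+\varepsilon\subseteq Q$. Define $T$ by $A=C=\mathbb Q$ and $B=Q$, which gives a total model of the layer. Let $(H,T)$ be a model of the layer that agrees with $T$ on the old atoms.

In $H$, the atom $C$ holds outside $P$. If it failed somewhere, there would be a least such instant $x$, and $x\in P$. Then $A$ holds at $x$. By (†), $B$ holds at $x+\varepsilon$, and by (‡), $C$ holds at $x$, a contradiction. So $C=\mathbb Q$ in $H$. It follows that $A=\mathbb Q$ and $B=Q$, that is, $H=T$.

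Suppose now that the condition fails. Then there is a non-empty $X\subseteq P$ that either has no least element, or is a singleton $\{x\}$ with $x+\varepsilon\notin Q$. Let $T$ be any total model of the layer with the given old atoms. In $T$ we have $A=C=\mathbb Q$ and $B\supseteq Q$. Define $H$ by keeping the old atoms and letting

- $C$ be $\mathbb Q\setminus X$;
- $A$ be the set of rational lower bounds of $X$;
- $B$ be the set of instants at which the body of its rule then holds.

Clearly $H\subsetneq T$. The rules for $A$ and $B$ and the rule $C\leftarrow\text{not } P$ hold by construction. The constraint holds because its body is evaluated in $T$.

It remains to check that the last rule for $C$ does not fire at any $t\in X$. If it did, (‡) and (†) would give $y\in Q$ and a lower bound $s$ of $X$ with
$$t+\varepsilon\ \le\ y\ \le\ s+\varepsilon\ \le\ t+\varepsilon .$$
Then $t=s$ would be the least element of $X$, and $t+\varepsilon=y\in Q$. This contradicts the choice of $X$. Hence $(H,T)$ is a model of the layer, and $T$ is not an extension. □

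In other words, the fibre contains interpretations in which $A$ stops at a chosen point, and two wide intervals then measure an exact distance from that point.

It is convenient to turn this into a small specification language. *Plain formulas* are built from atoms with the classical connectives and the operator $\mathcal U=\mathcal U^{+1}_{(0,\infty)}$. Let $|\varphi|$ be the set of instants at which $\varphi$ holds. A *requirement* has one of two forms:

- "always $\varphi$", meaning that $|\varphi|=\mathbb Q$;
- $\varphi\rightsquigarrow_\varepsilon\psi$, meaning that $|\varphi|$ is well-ordered and $|\varphi|+\varepsilon\subseteq|\psi|$.

**Proposition 2.** Consider finitely many requirements, whose atoms are divided into *data atoms* and *free atoms*. There is a program $\Pi$ without punctual intervals such that, for every dataset $D$ over the data atoms, the following are equivalent:

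(i) $\Pi$ and $D$ have an equilibrium model;

(ii) the free atoms can be interpreted so that all requirements hold, with the data atoms true exactly where $D$ asserts them.

*Proof.* We start from $D$, whose only equilibrium model consists of its facts, and add layers using Lemma 1.

For each free atom $X$, add $X\leftarrow\text{not } X'$ and $X'\leftarrow\text{not } X$. The extensions through this layer are exactly those in which $X$ is arbitrary and $X'$ is its complement.

Next, write the formulas using only $\neg,\wedge,\mathcal U$, and let $R_\varphi$ be $\varphi$ itself when $\varphi$ is an atom. For each compound subformula, from the inside out, add as a layer the appropriate rule:
$$R_{\neg\varphi}\leftarrow\text{not } R_\varphi,\qquad R_{\varphi\wedge\psi}\leftarrow R_\varphi\wedge R_\psi,\qquad R_{\varphi\,\mathcal U\,\psi}\leftarrow R_\varphi\,\mathcal U\,R_\psi .$$
Each of these layers has a unique extension, in which the new atom holds exactly where its formula does.

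Finally, add $\bot\leftarrow\text{not } R_\varphi$ for each requirement "always $\varphi$", and a fresh copy of $\Gamma_\varepsilon(R_\varphi,R_\psi)$ for each $\varphi\rightsquigarrow_\varepsilon\psi$. By Lemma 5, each of these last layers admits an extension iff its requirement holds. □

### 5.2 The degree of undecidability

We now describe a hard problem that fits these requirements. An *insertion system* has a finite alphabet $\Sigma$, a symbol $\#\in\Sigma$, and finitely many rewriting rules of the forms
$$ab\to cd\qquad\text{and}\qquad ab\to ced,$$
in which $\#$ does not occur. We regard a word as a row of cells. Both kinds of rule relabel two adjacent cells, and the second also creates a cell between them.

A *start word* begins with $\#$ and has no other $\#$. A *run* is an infinite sequence of rule applications $w_0\Rightarrow w_1\Rightarrow\cdots$ from a start word. All the cells that ever appear in a run are linearly ordered from left to right. The run is *well-ordered* if this order is a well-order.

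**Lemma 6.** There is an insertion system for which it is $\Sigma^1_2$-hard to decide whether a given start word has a well-ordered run.

*Proof.* Let $S\subseteq\mathbb N$ be $\Sigma^1_2$-complete. We use the normal form for analytical sets given by the Kleene–Brouwer ordering (Rogers 1967, Chapter 16). It provides an oracle algorithm that halts for every input and every oracle $f\in\{0,1\}^{\mathbb N}$, and decides a linear order $<_{k,f}$ on $\mathbb N$, such that
$$k\in S\iff\ <_{k,f}\text{ is a well-order for some } f .$$

Consider a nondeterministic one-tape machine, with the additional ability to insert a cell next to its head. It starts on ${\#}\ {\vdash}\ {\$}\ 1^k\ {\dashv}$ and never visits $\#$. The *order zone* lies between $\vdash$ and $\$$, and is initially empty. The *work zone* lies between $\$$ and $\dashv$, and grows only by insertions immediately before $\dashv$.

The machine works in stages $i=0,1,2,\dots$. At stage $i$ it computes the number $c$ of indices $j<i$ with $j<_{k,f}i$. It guesses each bit of $f$ when first needed, and stores it in the work zone. It then inserts a cell in the order zone, after the first $c$ cells of that zone.

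Every stage terminates. Each computation agrees with some oracle $f$, and each $f$ gives a computation. By induction, the cells of the order zone, numbered by their stage of creation, are arranged according to $<_{k,f}$. The cells of the work zone have order type at most $\omega$. So the order of all cells is a well-order iff $<_{k,f}$ is.

Storing the state of the machine in the scanned symbol turns its moves into rewriting rules of the two permitted forms. The runs of this system are the computations of the machine. □

**Theorem 3.** Over $\mathbb Q$, the existence of an equilibrium model is $\Sigma^1_2$-complete. Hardness holds for a fixed propositional program whose only intervals are $(0,\infty)$, $[0,1]$ and $[1,\infty)$.

*Proof.* Interpretations are subsets of the countable set $At\times\mathbb Q$, and membership of $(H,T)$ in $[\![\Pi,D]\!]$ is arithmetical in $H$ and $T$. The set (1) is thus non-empty iff a statement of the form $\exists T\,\forall H$, followed by an arithmetical condition, is true. This gives the upper bound.

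For hardness, fix the system of Lemma 6. We will describe the step $w_i\Rightarrow w_{i+1}$ in the interval $[i,i+1)$, using pairs of symbols from
$$\Delta=(\Sigma\cup\{\circ\})\times\Sigma .$$
The first, or *upper*, symbol of a pair is the old label of a cell, with $\circ$ for a cell being created. The second, or *lower*, symbol is its new label. The *block* of $ab\to cd$ is $(a,c)(b,d)$, and the block of $ab\to ced$ is $(a,c)(\circ,e)(b,d)$.

The free atoms are the elements of $\Delta$ and one further atom $W$. The data atoms are $\mathit{Init}$, $\mathit{Later}$ and $S_a$ for $a\in\Sigma$. A start word $a_0\cdots a_{m-1}$ is represented by the dataset
$$\mathit{Init}@[0,1),\qquad \mathit{Later}@[1,\infty),\qquad S_{a_j}@[j/m,\,j/m]\quad(0\le j<m).$$

Let $\mathit{pt}$ be the disjunction of all atoms of $\Delta$, and call an instant satisfying it a *point*. Let $\mathit{up}_a$ and $\mathit{low}_a$ be the disjunctions of the pairs with upper and lower symbol $a$, respectively. We also put
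$$\mathit{idle}=\neg\mathit{pt}\vee\bigvee_{a\in\Sigma\setminus\{\#\}}(a,a),\qquad \mathit{next}\,\varphi=\neg\mathit{pt}\ \mathcal U\ (\mathit{pt}\wedge\varphi),\qquad \mathit{end}=\mathit{idle}\ \mathcal U\ \mathit{up}_\# .$$
Let $\mathit{step}$ be the disjunction, over all blocks $\delta_1\delta_2$ and $\delta_1\delta_2\delta_3$, of the respective formulas
$$\delta_1\wedge\mathit{next}(\delta_2\wedge\mathit{end})\qquad\text{and}\qquad\delta_1\wedge\mathit{next}\big(\delta_2\wedge\mathit{next}(\delta_3\wedge\mathit{end})\big).$$
The requirements are the following, for all $a\in\Sigma$.

- (R1) Always: at most one atom of $\Delta$ holds, $\mathit{pt}\to(\mathit{Init}\vee\mathit{Later})\wedge W$, and $\mathit{Init}\to(\mathit{up}_a\leftrightarrow S_a)$.
- (R2) Always $\mathit{up}_\#\to(\#,\#)\wedge(\mathit{idle}\ \mathcal U\ \mathit{step})$.
- (R3) $\mathit{low}_a\rightsquigarrow_{+1}\mathit{up}_a$ and $(\mathit{up}_a\wedge\mathit{Later})\rightsquigarrow_{-1}\mathit{low}_a$.
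- (R4) $(W\wedge\mathit{Later})\rightsquigarrow_{-1}W$.

They do not depend on the start word. By Proposition 2, it suffices to show that they can be satisfied iff the start word has a well-ordered run.

Suppose first that such a run exists. Give the $j$-th initial cell the position $j/m$, and give each created cell the midpoint of the positions of its two neighbours. The set $F\subseteq[0,1)$ of all positions is ordered like the cells, so it is well-ordered.

For each $i$ and each cell of $w_{i+1}$, with position $x$, make true at $i+x$ the pair formed by its old and new labels. Let $W=F+\mathbb N$. There are finitely many points in each unit interval and none before $0$, so every set of points is well-ordered. The set $W$ is well-ordered too, being a sum of $\omega$ copies of $F$. The remaining parts of (R1)–(R4) hold by construction.

Conversely, suppose that the requirements hold. We prove by induction on $i$ that the points of $[i,i+1)$ with upper symbol in $\Sigma$ are finitely many and spell a word $w_i$, with $\#$ at time $i$ and nowhere else. For $i=0$, (R1) gives this with $w_0$ the start word.

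Assume the statement for $i$. By (R2), the pair $(\#,\#)$ holds at $i$, so $\mathit{up}_\#$ holds at $i+1$ by (R3). Also by (R2), there is an instant $s>i$ satisfying $\mathit{up}_\#$ such that the points of $(i,s)$ consist of one block of consecutive points and otherwise only pairs $(a,a)$ with $a\ne\#$. None of these has upper symbol $\#$. So $s$ is the first instant after $i$ satisfying $\mathit{up}_\#$, which means that $s=i+1$.

It follows that $[i,i+1)$ contains the points of $w_i$ and at most one more. Their lower symbols spell a word $w_{i+1}$ with $w_i\Rightarrow w_{i+1}$, again with $\#$ only at time $i$. By the two parts of (R3), for every $a\in\Sigma$,
$$|\mathit{up}_a|\cap[i+1,i+2)=\big(|\mathit{low}_a|\cap[i,i+1)\big)+1 .$$
This completes the induction, and we have obtained a run.

Each cell of this run keeps the same fractional part from its creation onwards. The order of the cells is therefore isomorphic to the set $F$ of fractional parts of points. For $x\in F$, there is a point $i+x$ with $i\ge1$, and $W$ holds there by (R1). Applying (R4) repeatedly, we find that $W$ holds at $1+x$. Thus $F+1\subseteq|W\wedge\mathit{Later}|$, and the latter set is well-ordered by (R4). Hence the run is well-ordered. □

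**Corollary 2.** Over $\mathbb Q$, entailment of facts is $\Pi^1_2$-complete, even for a fixed propositional program without punctual intervals.

*Proof.* Non-entailment says that some member of (1) violates the fact, which is a $\Sigma^1_2$ statement. Hardness follows from Theorem 3 by asking about an unused atom. □

For comparison, the existence of a stable model for normal programs with function symbols is only $\Sigma^1_1$-complete (Marek et al. 1994). In that setting, the second analytical level is reached by adding disjunction (Eiter and Gottlob 1997). Here it is reached without disjunction, because a box over dense time can test for a well-order.

## 6 Conclusions

We have located the complexity of DatalogMTL with negation. Over the integers, a singleton fibre is certified by a sound support, and supports can be checked through a semigroup of polynomial-size profiles. Unrestricted negation, with recursion through both past and future and with unbounded intervals, therefore leaves the complexity at PSPACE for data and EXPSPACE in general. Over the rationals, both set quantifiers in the definition of equilibrium are needed. The problem is $\Sigma^1_2$-complete, and it remains so without punctual intervals, since a fibre can recover exact distances from wide ones.

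The rules of Lemma 5 look in both temporal directions. We do not know whether programs that are both non-punctual and forward-propagating are decidable over the rationals, and this seems the natural fragment to examine next. It would also be interesting to see whether supports and profiles can be used in a practical solver for the integer timeline.

## References

Aguado, F., Cabalar, P., Diéguez, M., Pérez, G., Schaub, T., Schuhmann, A. and Vidal, C. 2023. Linear-time temporal answer set programming. *Theory and Practice of Logic Programming* 23(1).

Aguado, F., Cabalar, P., Pearce, D., Pérez, G. and Vidal, C. 2015. A denotational semantics for equilibrium logic. *Theory and Practice of Logic Programming* 15(4–5).

Alur, R., Feder, T. and Henzinger, T. A. 1996. The benefits of relaxing punctuality. *Journal of the ACM* 43(1).

Alur, R. and Henzinger, T. A. 1993. Real-time logics: complexity and expressiveness. *Information and Computation* 104(1).

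Bozzelli, L. and Pearce, D. 2015. On the complexity of temporal equilibrium logic. In *Proc. LICS 2015*, 645–656.

Brandt, S., Kalaycı, E. G., Ryzhikov, V., Xiao, G. and Zakharyaschev, M. 2018. Querying log data with metric temporal logic. *Journal of Artificial Intelligence Research* 62.

Büchi, J. R. 1962. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*. Stanford University Press.

Cabalar, P. and Demri, S. 2011. Automata-based computation of temporal equilibrium models. In *Proc. LOPSTR 2011*.

Eiter, T. and Gottlob, G. 1997. Expressiveness of stable model semantics for disjunctive logic programs with functions. *Journal of Logic Programming* 33(2).

Eiter, T. and Šimkus, M. 2009. Bidirectional answer set programs with function symbols. In *Proc. IJCAI 2009*.

Fages, F. 1994. Consistency of Clark's completion and existence of stable models. *Methods of Logic in Computer Science* 1.

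Gelfond, M. and Lifschitz, V. 1988. The stable model semantics for logic programming. In *Proc. ICLP/SLP 1988*.

Krishna, S. N., Madnani, K., Mazo, M. and Pandya, P. K. 2021. Generalizing non-punctuality for timed temporal logic with freeze quantifiers. In *Proc. FM 2021*.

Lifschitz, V. and Turner, H. 1994. Splitting a logic program. In *Proc. ICLP 1994*.

Marek, V. W., Nerode, A. and Remmel, J. B. 1994. The stable models of a predicate logic program. *Journal of Logic Programming* 21(3).

Pearce, D. 2006. Equilibrium logic. *Annals of Mathematics and Artificial Intelligence* 47.

Rogers, H. 1967. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill.

Shepherdson, J. C. 1959. The reduction of two-way automata to one-way automata. *IBM Journal of Research and Development* 3(2).

Vardi, M. Y. 1998. Reasoning about the past with two-way automata. In *Proc. ICALP 1998*.

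Wałęga, P. A., Cuenca Grau, B., Kaminski, M. and Kostylev, E. V. 2020. DatalogMTL over the integer timeline. In *Proc. KR 2020*.

Wałęga, P. A., Tena Cucala, D. J., Cuenca Grau, B. and Kostylev, E. V. 2024. The stable model semantics of Datalog with metric temporal operators. *Theory and Practice of Logic Programming* 24(1). arXiv:2306.07625.

Wałęga, P. A., Tena Cucala, D. J., Kostylev, E. V. and Cuenca Grau, B. 2021. DatalogMTL with negation under stable models semantics. In *Proc. KR 2021*.
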